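\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}
\title{A new bound for the hypergraph Erd\H{o}s--Rogers problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f^{(k)}_{k+1,k+2}(N)$ be the size of the largest $K^{(k)}_{k+1}$-free vertex set that is guaranteed in a $K^{(k)}_{k+2}$-free $k$-graph on $N$ vertices, and let $\ell$ be the $(k-2)$-fold iterated logarithm of $N$. Mubayi and Suk conjectured that $f^{(k)}_{k+1,k+2}(N)=\ell^{\Theta(1)}$. Fan, Hu, Lin and Lu proved the upper bound $O(2^{\ell})$ for $k\ge5$, and Lin and Niu lowered it to $2^{O(\ell/\log \ell)}$. We prove that
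\[
f^{(k)}_{k+1,k+2}(N)\le 2^{O(\sqrt{\ell\log \ell})}
\]
for every $k\ge4$. The main case is $k=4$, where we step up from a labeling of pairs with six labels, three of which are very rare. We also show that for $k=4$ the order of the exponent is optimal among all constructions of this type with a bounded number of labels.

\medskip
\textbf{Keywords:} Hypergraph Ramsey number; Erd\H{o}s--Rogers function; stepping-up lemma
\end{abstract}

\section{Introduction}

A $k$-graph is a $k$-uniform hypergraph, and $K^{(k)}_n$ is the complete one on $n$ vertices. The Ramsey number $r_k(s,n)$ is the least $N$ for which every $K^{(k)}_s$-free $k$-graph on $N$ vertices has an independent set of size $n$. For fixed $s>k\ge4$, Erd\H{o}s and Rado \cite{ERado} bounded it by a tower of height $k-1$ in a power of $n$, and Erd\H{o}s and Hajnal \cite{EH} predicted that this height is correct. The hardest cases are those in which the forbidden clique is smallest. Mubayi and Suk \cite{MS-new} settled $s=k+2$, and the last case $s=k+1$ was settled only recently by Du, Hu, Liu and Wang \cite{DHLW-r45}. In both cases the work is done for $k=4$, and stepping-up lemmas carry the result to larger $k$.

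Erd\H{o}s and Rogers \cite{ERog} asked what happens when the independent set is replaced by a set that merely avoids a smaller clique. For graphs and cliques of consecutive sizes, Morris, Sahasrabudhe and Verstra\"ete \cite{MSV} showed that the guaranteed size of such a set is $\Theta(\sqrt{N\log N})$. For $k$-graphs with $k\ge4$, even the number of iterated logarithms in the answer is unknown. We study the cliques $K^{(k)}_{k+1}$ and $K^{(k)}_{k+2}$, which is the second of the two problems treated by Fan, Hu, Lin and Lu \cite{FHLL}.

\medskip\noindent
{\bf Organization.}
Section \ref{sec-basic} collects the notation and three facts about stepping up. In Section \ref{sec-er} we recall what is known about $f^{(k)}_{k+1,k+2}(N)$ and prove our main result, Theorem \ref{main}, which improves the upper bounds of Fan, Hu, Lin and Lu \cite[Theorem 4.4]{FHLL} and of Lin and Niu \cite{LN}. In Section \ref{sec-limit} we prove a matching lower bound for the class of constructions to which ours belongs. The conjecture of Mubayi and Suk remains open.

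\section{Notations and basic properties}\label{sec-basic}

Logarithms are to base $2$, and $\log_{(i)}$ is the $i$-fold iterated logarithm. Fix a positive integer $D$ and put $V=\{0,1,\ldots,2^D-1\}$. The numbers $0,1,\ldots,D-1$ index the binary digits of the elements of $V$, and we call them \emph{levels}. For distinct $a,b\in V$, let $\delta(a,b)$ be the highest level at which their digits differ. Subsets of $V$ are listed in increasing order. The \emph{$\delta$-sequence} of $(a_1,\ldots,a_r)$ is $(\delta_1,\ldots,\delta_{r-1})$, where $\delta_i=\delta(a_i,a_{i+1})$. The following standard fact, see \cite{GRS}, will be used without mention.

\begin{description}
\item[Property A:] For $i<j$ we have $\delta(a_i,a_j)=\max\{\delta_i,\ldots,\delta_{j-1}\}$, and exactly one term attains this maximum. In particular, $\delta_i\ne\delta_{i+1}$.
\end{description}

The \emph{level} of a set $B\subseteq V$ with $|B|\ge2$ is $\delta(\min B,\max B)$. The digit at this level splits $B$ into a \emph{left child} $B^0$ and a \emph{right child} $B^1$. Both are nonempty. For $a\in B^0$ and $b\in B^1$, we have $a<b$, and $\delta(a,b)$ is the level of $B$.

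Splitting a nonempty set $A$ repeatedly gives a binary tree $T(A)$ whose leaves are the singletons. We reserve the word \emph{node} for the sets in $T(A)$ that are not leaves. Levels strictly decrease down the tree. A \emph{path} always goes from the root to a leaf, and the \emph{height} is the largest number of nodes on a path.

Nodes $B_1,\ldots,B_r$ form a \emph{left chain} if $B_{i+1}\subseteq B_i^0$ for all $i$, and a \emph{right chain} if $B_{i+1}\subseteq B_i^1$ for all $i$. A subsequence of a chain is again a chain. The nodes at which a path turns left form a left chain, and its other nodes form a right chain.

\begin{description}
\item[Property B:] The levels of a left (right) chain in $T(A)$, written in increasing (decreasing) order, form the $\delta$-sequence of a subset of $A$.
\end{description}

\pf For a left chain $B_1,\ldots,B_r$, take one element from $B_r^0$ and one from each $B_i^1$. Right chains are symmetric.
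\epf

The \emph{rank} of $A$ is the largest $h$ such that, for some $A'\subseteq A$, the tree $T(A')$ is the complete binary tree with $2^h$ leaves. At least one child of a node has smaller rank than the node itself. A node is \emph{$b$-balanced} if each of its children has more than $b$ elements.

\begin{description}
\item[Property C:] Let $b,s\ge1$. Suppose that $A$ has rank at most $h$, that $T(A)$ has height at most $s$, and that each path contains at most $d$ nodes that are $b$-balanced. Then $|A|\le 3sb(d+1)^h$.
\end{description}

\pf We prove $|A|+sb\le 3sb(d+1)^h$ by induction on $d$. Starting from the root, keep moving to a largest child until a leaf or a $b$-balanced node $B$ is reached. Each move discards at most $b$ elements, so $|A|\le|B|+sb$. If $B$ is a leaf, then $|A|+sb\le 1+2sb\le3sb$. Otherwise $d,h\ge1$. Both children of $B$ satisfy the hypothesis with $d-1$ in place of $d$, and one of them has rank at most $h-1$. Hence
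\[
|A|+sb\le(|B^0|+sb)+(|B^1|+sb)\le 3sb(d^h+d^{h-1})\le3sb(d+1)^h,
\]
as required.
\epf

\section{The hypergraph Erd\H{o}s--Rogers problem}\label{sec-er}

For a $k$-graph $H$, let $\alpha_s(H)$ be the maximum size of a vertex set that spans no $K^{(k)}_s$.

\begin{definition}
For $k\le s<t$, let $f^{(k)}_{s,t}(N)$ be the least value of $\alpha_s(H)$ among all $K^{(k)}_t$-free $k$-graphs $H$ on $N$ vertices. As in \cite{FHLL}, we abbreviate $g(k,N)=f^{(k)}_{k+1,k+2}(N)$.
\end{definition}

Dudek and Mubayi \cite{DM} were the first to study this function for hypergraphs. Their upper bound and the lower bound of Conlon, Fox and Sudakov \cite{CFS-short} give, for $k\ge3$,
\[
(\log_{(k-2)}N)^{1/3-o(1)}\le g(k,N)\le O\big((\log N)^{1/(k-2)}\big).
\]
Mubayi and Suk \cite{MS-con} showed that $g(k,N)=O(\log_{(k-13)}N)$ for $k\ge14$, and they predicted that the lower bound has the right number of logarithms.

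\begin{conjecture}[Mubayi and Suk \cite{MS-con}]\label{conj}
For every $k\ge3$, we have $g(k,N)=(\log_{(k-2)}N)^{\Theta(1)}$.
\end{conjecture}

Du, Hu, Liu and Wang obtained this growth rate for two relaxed problems. In \cite{DHLW-step} the forbidden clique is enlarged to $K^{(k)}_{k+7}$. In \cite{DHLW-note} the clique $K_5^{(4)}$ is replaced by $K_5^{(4)}$ minus an edge. For $g(k,N)$ itself, Fan, Hu, Lin and Lu \cite{FHLL} proved that $g(k,N)=O(\log_{(k-3)}N)$ for $k\ge5$. The best published estimate is the following.

\begin{theorem}[Lin and Niu \cite{LN}]\label{thm-LN}
For every fixed $k\ge4$,
\[
\log g(k,N)=O\left(\frac{\log_{(k-2)}N}{\log_{(k-1)}N}\right).
\]
\end{theorem}

We reduce the right-hand side to roughly its square root.

\begin{theorem}\label{main}
For every fixed $k\ge4$,
\[
\log g(k,N)=O\left(\sqrt{\log_{(k-2)}N\cdot\log_{(k-1)}N}\right).
\]
\end{theorem}

{\em Remark.} For $k=4$, Theorem \ref{main} gives $K_6^{(4)}$-free $4$-graphs on $2^{n^{c\log n/\log\log n}}$ vertices in which every $n$ vertices span a $K_5^{(4)}$. Theorem \ref{thm-LN} gives $2^{n^{c\log\log n}}$ vertices, and Conjecture \ref{conj} asks for $2^{2^{n^c}}$. In each case $c$ is a positive constant.

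\medskip
Theorem \ref{main} follows from the next two statements. The first is new and the second is known.

\begin{theorem}\label{base}
There is a $K_6^{(4)}$-free $4$-graph $H$ on $2^D$ vertices with
\[
\log\alpha_5(H)=O\big(\sqrt{\log D\log\log D}\big).
\]
\end{theorem}

\begin{theorem}[Fan, Hu, Lin and Lu {\cite[Theorems 4.5 and 4.6]{FHLL}}]\label{step}
The inequality $g(5,2^N)<4g(4,N)^2$ holds, and so does $g(k,2^N)<(k+2)g(k-1,N)$ for every fixed $k\ge6$.
\end{theorem}

\noindent
{\bf Proof of Theorem \ref{main}.} The function $g(k,N)$ is nondecreasing in $N$, so $g(k,N)\le g(k,2^{\lceil\log N\rceil})$. For $k=4$, apply Theorem \ref{base} with $D=\lceil\log N\rceil$. For $k\ge5$, Theorem \ref{step} gives
\[
\log g(k,N)\le 2\log g(k-1,\lceil\log N\rceil)+O(1),
\]
and the result follows by induction on $k$.
\epf

Several ideas in the proof of Theorem \ref{base} come from earlier work. Stepping up from a random coloring of pairs directly to a $4$-graph, with edges whose $\delta$-sequences need not be monotone, is the method of \cite{MS-new,DHLW-step,DHLW-note}. Conlon, Fox and Sudakov \cite{CFS} used a sparse random graph on the levels in their lower bound for the three-color Ramsey number of triples. Property C is a variant of the Erd\H{o}s--Szekeres recursion, which is also used in \cite{LN}.

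The new ingredient is a rule with rare and common labels which, while excluding $K_6^{(4)}$, restricts the tree of a $K_5^{(4)}$-free set in two ways at once. Monotone edges use only rare labels, so the other edges are unrestricted on common labels, and this forces the tree to have small rank. At the same time the values of the common labels prevent any path from branching substantially more than $O(\log^2D)$ times.

\subsection{Proof of Theorem \ref{base}}

Let $D$ be large, and put
\[
\xi=\sqrt{\log D\log\log D},\quad p=2^{-\xi},\quad L=\lceil p^{-7}\rceil,\quad m=\lceil100\log D\rceil,\quad t=\left\lceil\frac{100\log D}{\xi}\right\rceil .
\]
We use three \emph{rare} labels $1,2,3$ and three \emph{common} labels $\bar1,\bar2,\bar3$. The \emph{value} of both $i$ and $\bar i$ is $i$. For any label $\mu$, let $\bar\mu$ be the common label of the same value. Two labels are \emph{compatible}, written $\lambda\sim\mu$, if they have the same value or are both common. Observe that
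\begin{equation}\label{key}
\text{no label is compatible with two distinct rare labels.}
\end{equation}

\begin{lemma}\label{labels}
There is a labeling $\varphi$ of the unordered pairs of levels with the following properties.
\begin{itemize}
\item[(i)] Any $L$ levels include $x_0<x_1<x_2<x_3$ such that $\varphi(x_i,x_j)$ is the rare label $j-i$ for all $i<j$.
\item[(ii)] Let $S_1,\ldots,S_m$ be disjoint sets of one or two levels each, and let $\lambda_1,\ldots,\lambda_m$ be common labels. Then there are $i<j$ such that $\varphi(\max S_i,x)=\lambda_i$ for all $x\in S_j$.
\item[(iii)] Any $3t$ levels span fewer than $t^2/16$ pairs with a rare label.
\end{itemize}
\end{lemma}

\pf Label the pairs independently. Each rare label has probability $p$, and each common label has probability $1/3-p\ge1/4$.

In a set of $L$ levels we can greedily choose at least $\binom L4/\big(6\binom{L-2}{2}\big)\ge L^2/100$ quadruples, no two of which share a pair. Each of them has the pattern in (i) with probability $p^6$, independently of the others. So (i) fails with probability at most
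\[
D^Le^{-p^6L^2/100}\le\big(De^{-1/(100p)}\big)^L=o(1).
\]

For fixed sets and labels in (ii), the $\binom m2$ events in question depend on disjoint sets of pairs, and each has probability at least $1/16$. So (ii) fails with probability at most $(3D^2)^me^{-m(m-1)/32}=o(1)$.

Finally, (iii) fails with probability at most $D^{3t}\,2^{9t^2/2}(3p)^{t^2/16}$. The logarithm of this number is at most $t^2(3\xi/100+5-\xi/16)$, which tends to $-\infty$.
\epf

Fix such a labeling $\varphi$. We define $H$ on $V$ by making $(a_1,a_2,a_3,a_4)$ an edge exactly in the following three cases:

\medskip
(I) $\delta_1,\delta_2,\delta_3$ is monotone, all three pairs of these levels have rare labels, and
\[
\varphi(\delta_1,\delta_2)+\varphi(\delta_2,\delta_3)=\varphi(\delta_1,\delta_3)\quad\text{as integers};
\]

(II) $\delta_1<\delta_2>\delta_3$ and $\varphi(\delta_1,\delta_2)\sim\varphi(\delta_2,\delta_3)$;

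\medskip
(III) $\delta_2<\delta_1<\delta_3$ and $\varphi(\delta_1,\delta_2)\sim\varphi(\delta_1,\delta_3)$.

\medskip\noindent
In particular, no edge satisfies $\delta_2<\delta_3<\delta_1$.

\bigskip\noindent
{\bf Part 1.\; $H$ is $K_6^{(4)}$-free.}

\begin{claim}\label{five}
A set $(a_1,\ldots,a_5)$ is not a clique of $H$ if one of the following holds:
\begin{itemize}
\item[(a)] $\delta_1<\delta_2<\delta_3>\delta_4$, or $\delta_1<\delta_2>\delta_3>\delta_4$;
\item[(b)] $\delta_4>\delta_1>\delta_2>\delta_3$;
\item[(c)] $\delta_2<\delta_1<\delta_3<\delta_4$.
\end{itemize}
\end{claim}

\pf Assume that the set is a clique. In each case we contradict (\ref{key}).

(a) Let $\delta_1<\delta_2<\delta_3>\delta_4$. Omitting $a_5$ and using (I), we see that $\varphi(\delta_1,\delta_3)$ and $\varphi(\delta_2,\delta_3)$ are distinct rare labels. Omitting $a_3$ or $a_1$ gives the $\delta$-sequence $(\delta_1,\delta_3,\delta_4)$ or $(\delta_2,\delta_3,\delta_4)$. By (II), both labels are compatible with $\varphi(\delta_3,\delta_4)$. The other pattern is symmetric, since (I) and (II) are invariant under reversal.

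(b) Omitting $a_5$ and using (I), we see that $\varphi(\delta_1,\delta_2)$ and $\varphi(\delta_1,\delta_3)$ are distinct rare labels. Omitting $a_4$ or $a_2$ gives $(\delta_1,\delta_2,\delta_4)$ or $(\delta_1,\delta_3,\delta_4)$. By (III), both labels are compatible with $\varphi(\delta_1,\delta_4)$.

(c) Omitting $a_2$ gives the increasing sequence $(\delta_1,\delta_3,\delta_4)$, so $\varphi(\delta_1,\delta_3)$ and $\varphi(\delta_1,\delta_4)$ are distinct rare labels by (I). Omitting $a_5$ or $a_4$ gives $(\delta_1,\delta_2,\delta_3)$ or $(\delta_1,\delta_2,\delta_4)$. By (III), both labels are compatible with $\varphi(\delta_1,\delta_2)$.
\epf

Suppose that $(a_1,\ldots,a_6)$ is a clique. Its $\delta$-sequence is not monotone. Indeed, otherwise $(\delta_1,\delta_i,\delta_{i+1})$ would be the $\delta$-sequence of an edge for $i=2,3,4$, and (I) would give four rare labels $\varphi(\delta_1,\delta_2)<\cdots<\varphi(\delta_1,\delta_5)$.

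Note also that the $\delta$-sequence of any clique decreases after its largest term $\delta_j$. For if $j<i$ and $\delta_i<\delta_{i+1}$, then $(a_j,a_i,a_{i+1},a_{i+2})$ has $\delta$-sequence $(\delta_j,\delta_i,\delta_{i+1})$ and is not an edge. Now let $\delta_j$ be the largest of $\delta_1,\ldots,\delta_5$.

\medskip
\emph{Case 1.} $j\le3$. If $j=1$, the sequence is monotone. If $j\in\{2,3\}$, then $\delta_{j-1}<\delta_j>\delta_{j+1}>\delta_{j+2}$, against Claim \ref{five}(a).

\medskip
\emph{Case 2.} $j=4$. By Claim \ref{five}(b), we have $\delta_i<\delta_{i+1}$ for some $i\in\{1,2\}$. Then $(a_i,a_{i+1},a_{i+2},a_5,a_6)$ has $\delta$-sequence $\delta_i<\delta_{i+1}<\delta_4>\delta_5$, against Claim \ref{five}(a).

\medskip
\emph{Case 3.} $j=5$. Let $\delta_r$ be the largest of $\delta_1,\ldots,\delta_4$. Since $(a_1,\ldots,a_5)$ is a clique, $\delta_r>\cdots>\delta_4$. If $r\le2$, then $(a_r,\ldots,a_{r+3},a_6)$ contradicts Claim \ref{five}(b). So $r\ge3$. If $\delta_i>\delta_{i+1}$ for some $i\le r-2$, then $(a_i,a_{i+1},a_{i+2},a_{r+1},a_6)$ has $\delta$-sequence $(\delta_i,\delta_{i+1},\delta_r,\delta_5)$, against Claim \ref{five}(c). Hence $\delta_1<\cdots<\delta_r$. For $r=3$ this contradicts Claim \ref{five}(a), and for $r=4$ the whole sequence is monotone.

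\medskip
All cases are impossible, so $H$ contains no $K_6^{(4)}$.

\bigskip\noindent
{\bf Part 2.\; The bound on $\alpha_5(H)$.}

\medskip
Let $A\subseteq V$ be a nonempty set that spans no $K_5^{(4)}$.

\begin{claim}\label{height}
The height of $T(A)$ is at most $2L$.
\end{claim}

\pf Otherwise there is a left or right chain of $L$ nodes. Among their levels choose $x_0,\ldots,x_3$ as in Lemma \ref{labels}(i). By Property B, some five elements of $A$ have these levels, in monotone order, as their $\delta$-sequence. Any four of the five satisfy (I), a contradiction.
\epf

A \emph{fork} is a quadruple $(W,Y,X,U)$ of nodes with $Y\subseteq W^0$, $X\subseteq Y^1$ and $U\subseteq W^1$. Let $w,y,x,u$ be their levels. The fork is \emph{good} if
\[
\varphi(x,y)\sim\varphi(y,w),\qquad \varphi(y,w)\sim\varphi(u,w),\qquad \varphi(x,w)\sim\varphi(u,w).
\]
Choose one element from each of $Y^0,X^0,X^1,U^0,U^1$. These five elements have $\delta$-sequence $(y,x,w,u)$, where $x<y<w$ and $u<w$. Each of their $4$-subsets has $\delta$-sequence $(y,x,w)$, $(y,w,u)$ or $(x,w,u)$. For a good fork these are all edges, by (III) and (II). Consequently, there is no good fork in the tree of $A$ or of any of its subsets. We use this three times.

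\begin{claim}\label{rank}
The rank of $A$ is less than $3t$.
\end{claim}

\pf Suppose that $A'\subseteq A$ has a complete binary tree, with nodes at depths $0,\ldots,3t-1$. Choose integers $i\in[0,t)$, $j\in[t,2t)$ and $l\in[2t,3t)$ uniformly and independently. Then choose, uniformly at each step, a node $W$ at depth $i$, nodes $Y\subseteq W^0$ and $U\subseteq W^1$ at depth $j$, and a node $X\subseteq Y^1$ at depth $l$. This is a random fork.

Let $P$ be a uniformly random path, independent of $i,j,l$. Fix two of the three depths $i,j,l$. By Lemma \ref{labels}(iii), the levels of $P$ at these two depths form a pair with a rare label with probability less than $1/16$. The triple $(W,Y,X)$ is distributed as the nodes of $P$ at depths $i,j,l$, conditioned on $P$ turning left at depth $i$ and right at depth $j$. This event has probability $1/4$. Similarly, $(W,U)$ is distributed as the nodes of $P$ at depths $i,j$, conditioned on an event of probability $1/2$.

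So each of $\varphi(x,y)$, $\varphi(y,w)$, $\varphi(x,w)$ and $\varphi(u,w)$ is rare with probability less than $1/4$. For some fork all four are therefore common, and that fork is good.
\epf

\begin{claim}\label{left}
A left chain in $T(A)$ contains fewer than $12m^2$ nodes whose right child is not a leaf.
\end{claim}

\pf Suppose otherwise. For each such node, consider the label of the pair formed by its level and the level of its right child. Some $2m^2$ of the nodes give the same label $\mu$. List them from the top as $W_1,W_2,\ldots$, and let $w_i$ and $u_i$ be the levels of $W_i$ and $W_i^1$. We first find $i<j$ with
\begin{equation}\label{ij}
\varphi(w_j,w_i)=\bar\mu\qquad\text{and}\qquad\varphi(u_j,w_i)\in\{\mu,\bar\mu\}.
\end{equation}

If some $m$ of the $u_i$ are equal, apply Lemma \ref{labels}(ii) to the corresponding sets $\{w_i\}$, with every $\lambda_i$ equal to $\bar\mu$. This gives (\ref{ij}), since $\varphi(u_j,w_i)=\varphi(u_i,w_i)=\mu$. Otherwise each level lies in at most $m$ of the $2m^2$ pairs $\{w_i,u_i\}$, so we can greedily choose $m$ disjoint pairs. Lemma \ref{labels}(ii), applied to these pairs, again gives (\ref{ij}).

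The fork $(W_i,W_j,W_j^1,W_i^1)$ has levels $(w,y,x,u)=(w_i,w_j,u_j,u_i)$. All four labels in the definition of a good fork have the same value as $\mu$, so this fork is good.
\epf

Call a node $B$ \emph{tall} if $T(B)$ contains a right chain of $6m$ nodes.

\begin{claim}\label{right}
A right chain in $T(A)$ contains fewer than $m$ nodes whose left child is tall.
\end{claim}

\pf Suppose that $W_1,\ldots,W_m$ is a right chain of such nodes, with levels $w_1,\ldots,w_m$. Fix $i$. Since $W_i^0$ is tall, its tree contains a right chain of $m$ nodes whose levels $z$ all have the same label $\varphi(z,w_i)=\mu_i$. Apply Lemma \ref{labels}(ii) to these levels, as singletons in decreasing order. We obtain nodes $Y_i\subseteq W_i^0$ and $X_i\subseteq Y_i^1$ whose levels $y_i,x_i$ satisfy
\[
\varphi(x_i,y_i)=\bar\mu_i\qquad\text{and}\qquad\varphi(x_i,w_i)=\varphi(y_i,w_i)=\mu_i.
\]
Now apply Lemma \ref{labels}(ii) with $S_i=\{w_i\}$ and $\lambda_i=\bar\mu_i$. It gives $i<j$ with $\varphi(w_i,w_j)=\bar\mu_i$. Then $(W_i,Y_i,X_i,W_j)$ is a good fork.
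\epf

We finish with two applications of Property C, using the bounds on the height and the rank from Claims \ref{height} and \ref{rank}. Put
\[
d=18m^2\qquad\text{and}\qquad b=6L(d+1)^{3t}.
\]
First let $B$ be a node that is not tall. A path in $T(B)$ turns right fewer than $6m$ times. By Claim \ref{left}, it turns left at fewer than $12m^2$ nodes that are $1$-balanced. So it contains at most $d$ nodes that are $1$-balanced, and Property C gives $|B|\le b$.

It follows that both children of a $b$-balanced node of $T(A)$ are tall. By Claims \ref{left} and \ref{right}, a path in $T(A)$ contains at most $12m^2+m\le d$ such nodes. Property C now gives $|A|\le 6Lb(d+1)^{3t}=b^2$. Therefore
\[
\log\alpha_5(H)\le2\log b=O(\log L+t\log m)=O\left(\xi+\frac{\log D\log\log D}{\xi}\right)=O(\xi).
\]
This proves Theorem \ref{base}.
\epf

\section{Stepping up with boundedly many labels}\label{sec-limit}

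We now show that Theorem \ref{base} cannot be improved by choosing a better rule, or a better labeling, with any fixed number of labels. A $4$-tuple of $V$ has one of five \emph{shapes}. Its $\delta$-sequence is increasing, or decreasing, or a \emph{peak} $\delta_1<\delta_2>\delta_3$, or one of the two \emph{valleys} $\delta_2<\delta_1<\delta_3$ and $\delta_2<\delta_3<\delta_1$.

\begin{definition}
A $4$-graph on $V$ is a \emph{$q$-label step-up} if there is a labeling $\varphi$ of the pairs of levels with $q$ labels such that whether a $4$-tuple is an edge is determined by its shape, by $\varphi(\delta_1,\delta_2)$ and $\varphi(\delta_2,\delta_3)$, and, unless it is a peak, by $\varphi(\delta_1,\delta_3)$.
\end{definition}

The $4$-graph in Theorem \ref{base} is a $6$-label step-up. The $K_6^{(4)}$-free $4$-graphs constructed in \cite{DHLW-note} are $2$-label step-ups.

\begin{theorem}\label{limit}
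Fix $q\ge1$ and let $D$ be sufficiently large. Every $K_6^{(4)}$-free $q$-label step-up $H$ on $2^D$ vertices satisfies
\[
\log\alpha_5(H)\ge\frac1{6q}\sqrt{\log D\log\log D}.
\]
\end{theorem}

{\em Remark.} Theorems \ref{base} and \ref{limit} show that, for each fixed $q\ge6$, the minimum of $\log\alpha_5(H)$ over these $4$-graphs is $\Theta(\sqrt{\log D\log\log D})$. A proof of Conjecture \ref{conj} for $k=4$ would therefore need a construction outside this class.

\subsection{Proof of Theorem \ref{limit}}

Let $\xi=\sqrt{\log D\log\log D}$ and $n=\lceil2^{\xi/(6q)}\rceil$, and suppose that $\alpha_5(H)<n$. Call an ordered pair $(\lambda,\rho)$ of labels \emph{empty} if no peak with $\varphi(\delta_1,\delta_2)=\lambda$ and $\varphi(\delta_2,\delta_3)=\rho$ is an edge.

\begin{claim}\label{split}
Let $C$ be a set of at least $2n$ levels. There are a level $w\in C$, an empty pair $(\lambda,\rho)$, and sets $X,U\subseteq C$ of levels below $w$ such that $\varphi(\cdot,w)=\lambda$ on $X$, $\varphi(\cdot,w)=\rho$ on $U$, and
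\[
|X|\ge|C|/n^5,\qquad |U|\ge|C|/(3q).
\]
\end{claim}

\pf Call four levels $x<y<z<w$ \emph{complete} if the $5$-sets with $\delta$-sequence $(x,y,z,w)$ are cliques. Every set $S$ of $n$ levels contains a complete quadruple, because $\{0\}\cup\{2^x:x\in S\}$ spans a $K_5^{(4)}$. Let $C'$ consist of the $M=\lceil|C|/2\rceil$ largest levels of $C$. By averaging, $C'$ contains at least $\binom M4/\binom n4\ge(M/n)^4$ complete quadruples.

A pair $s<w$ in $C'$ is \emph{popular} if at least $M/(2qn^4)$ levels $s'<w$ of $C'$ satisfy $\varphi(s',w)=\varphi(s,w)$. At most $M^2/(2n^4)$ pairs are not popular, and they lie in at most $M^4/(2n^4)$ quadruples. So some complete quadruple $x<y<z<w$ in $C'$ has only popular pairs.

Let $U$ be a largest subset of $C\setminus C'$ on which $\varphi(\cdot,w)$ is constant, say equal to $\rho$. Then $|U|\ge|C|/(3q)$. Take $u\in U$ and consider
\[
(0,\,2^x,\,2^y,\,2^z,\,2^w,\,2^w+2^u).
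\]
Every $4$-subset that misses one of the last two elements is an edge. As $H$ is $K_6^{(4)}$-free, some $4$-subset containing both of them is not an edge. This subset is a peak with $\delta$-sequence $(s,w,u)$, where $s\in\{x,y,z\}$. Put $\lambda=\varphi(s,w)$, so that $(\lambda,\rho)$ is empty. Let $X$ be the set of all $s'<w$ in $C'$ with $\varphi(s',w)=\lambda$. Since the pair $s<w$ is popular, $|X|\ge M/(2qn^4)\ge|C|/n^5$.
\epf

Put
\[
a=\left\lfloor\frac{\log D}{15\log n}\right\rfloor\qquad\text{and}\qquad b=\left\lfloor\frac{\log D}{3\log(3q)}\right\rfloor .
\]
For a set $C$ of at least $2n\cdot n^{5i}(3q)^j$ levels, we recursively define a set $A(C,i,j)\subseteq V$ whose elements have nonzero digits only at levels of $C$. If $i=0$ or $j=0$, it is $\{0\}$. Otherwise, apply Claim \ref{split} and put
\[
A(C,i,j)=A(X,i-1,j)\cup\big(2^w+A(U,i,j-1)\big).
\]
Give the color $(\lambda,\rho)$ to every pair of vertices with one vertex in each of these two parts, and let the pairs inside the parts keep their colors.

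Since $D\ge2n\cdot n^{5a}(3q)^b$, we can start from the set of all levels with $(i,j)=(a,b)$. We obtain a set $A$ with $|A|=\binom{a+b}{a}$ whose tree has height at most $a+b$. For large $D$ we have $b/a\ge\sqrt{\log D}$, and hence
\[
\log|A|\ge a\log(b/a)\ge\frac a2\log\log D=(1+o(1))\frac{q\xi}{5}.
\]

For a set $B$ in $T(A)$ and each of the $q^2$ possible colors $c$, let $\omega_c(B)$ be the largest size of a subset of $B$ in which all pairs have color $c$. Then $\prod_c\omega_c(B)\ge|B|$, by the familiar induction used for cographs. Indeed, for the color joining $B^0$ to $B^1$ we have $\omega_c(B)=\omega_c(B^0)+\omega_c(B^1)$, and for every other color $\omega_c(B)=\max\{\omega_c(B^0),\omega_c(B^1)\}$. So there is a set $A'\subseteq A$ with $|A'|\ge|A|^{1/q^2}\ge n$ in which all pairs have the same color $(\lambda,\rho)$.

By construction, a triple in $A'$ has $\varphi(\delta_1,\delta_2)=\lambda$ if $\delta_1<\delta_2$, and $\varphi(\delta_1,\delta_2)=\rho$ if $\delta_1>\delta_2$. Since $(\lambda,\rho)$ is empty, no peak in $A'$ is an edge. Every increasing $4$-tuple in $A'$ has all three labels equal to $\lambda$, so either all of these tuples are edges or none is.

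A leaf of $T(A')$ is determined by the depths at which its path turns left. Since $|A'|\ge n>(a+b+1)^4$, some path turns left at least five times. By Property B, the set $A'$ contains six elements with an increasing $\delta$-sequence. They do not form a clique, so no increasing $4$-tuple in $A'$ is an edge. The same argument with right turns shows that no decreasing $4$-tuple in $A'$ is an edge.

Thus every edge in $A'$ is a valley. In a $5$-tuple, $(\delta_1,\delta_2,\delta_3)$ and $(\delta_2,\delta_3,\delta_4)$ cannot both be valleys. Hence $A'$ spans no $K_5^{(4)}$, which contradicts $\alpha_5(H)<n$.
\epf

\end{document}
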